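# Trimmed fits for robust manifold estimation: minimax rates and exact constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a $d$-dimensional submanifold of $\mathbb R^D$, in Hausdorff distance, from $n$ random points of which an adversary may replace a fraction $\varepsilon$. For manifolds of smoothness $\beta\ge2$, we show that the minimax rate is $(\varepsilon+\ln n/n)^{\beta/d}$. In the standard model, with reach at least $\tau$ and density at least $f$, we also obtain exact constants. For clean data the minimax risk is asymptotic to $\frac1{4\tau}\big(\frac{\ln n}{\omega_d fn}\big)^{2/d}$ in every codimension, where $\omega_d$ is the volume of the unit ball. For hypersurfaces we find the exact asymptotics at every vanishing contamination level. The same formula holds within a factor $\sqrt2$ in all remaining cases, and it always determines the smallest possible diameter of a confidence set.

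## 1. Introduction

Recovering a surface from points that lie on it is a basic task of geometric inference. In its standard statistical form, one observes $n$ independent points on an unknown compact manifold $M\subset\mathbb R^D$ of dimension $d$, and looks for a set close to $M$ in Hausdorff distance. If $M$ has positive reach and the sampling density is bounded below, the minimax rate is $(\ln n/n)^{2/d}$ [11, 14].

Two questions remain after this result. The first concerns outliers. The Hausdorff distance is a worst-case loss, and one misplaced point can ruin an estimator that interpolates the data. Optimal rates are known when outliers are spread uniformly in space [2, 11]. Methods that tolerate *arbitrary* outliers have error exponents smaller than $2/d$.

The second question is the leading constant. To our knowledge, it has not been determined even for clean data. This paper treats the two questions together.

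### 1.1 Trimmed fits

Suppose that at most $m$ observations have been altered. Call a manifold *consistent* if it passes through all observations once $m$ of them have been discarded. The true manifold is consistent, and every other consistent manifold contains all but $2m$ points of the original sample.

Thus a region where the two manifolds differ must be poorly sampled. A counting argument bounds the volume of such a region. The curvature constraint then limits how far apart the manifolds can move over it. We carry out both steps without losing a constant factor.

### 1.2 This work

**1.2.1 Manifolds of positive reach.** Theorem 3.1 identifies the quantity

$$\frac1{4\tau}\Big(\frac{v}{\omega_df}\Big)^{2/d}$$

as the scale of the minimax error. Here $v$ solves an explicit equation. It is asymptotic to $\ln n/n$ under light contamination and to $2\varepsilon$ under heavy contamination. The formula is asymptotically exact for hypersurfaces, and in every codimension when $\varepsilon n=o(\ln n)$. Otherwise it is correct within a factor $\sqrt2$. We do not close this last gap.

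**1.2.2 Smoother manifolds.** Theorem 4.1 gives the minimax rate for every smoothness $\beta>2$ and every codimension. It is attained by any manifold in the model that passes through as many observations as possible. This estimator needs neither the contamination level nor the confidence level.

### 1.3 More background

The clean problem was studied by Genovese, Perone-Pacifico, Verdinelli and Wasserman [11]. Kim and Zhou [14] proved that the logarithm is necessary, and Aamari and Levrard [3] treated higher smoothness. Divol [8] gave asymptotic upper and lower bounds with the right dependence on $\tau$ and $f$, but with different constants.

Robust versions of the distance function [6, 18] withstand arbitrary outliers. They do not exploit curvature, and their error exponent is $1/d$. Aamari and Knop [1] work with statistical queries, where expectations are known up to an adversarial error $\theta$. Their algorithm reaches precision of order $\theta^{2/(d+1)}$. A contaminated sample supplies expectations with $\theta$ of order $\varepsilon$ at best.

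Several ideas below have earlier sources. Fitting a model to the largest possible subset of the data goes back to Fischler and Bolles [10]. Reducing the analysis of trimming to a uniform count of sample points is a technique from robust mean estimation [16, 17]. The link between exact constants and optimal recovery is due to Korostelev [15] and Donoho [9], and our extremal function is the radial version of a classical quadratic perfect spline. The largest empty ball in a random sample was analyzed by Janson [12].

### 1.4 Organization

Section 2 fixes notation. Sections 3 and 4 state the results, and Section 5 contains the main arguments. Three technical lemmata are proved in the appendix.

## 2. Notation and terminology

### 2.1 Basics

Fix integers $1\le d<D$ and write $c:=D-d$. We use $B(x,r)$ for open balls, $A^r$ for the closed $r$-neighborhood of a set $A$, and $d_H$ for the Hausdorff distance. The $d$-dimensional volume is denoted by $\mathrm{vol}$. The unit ball of $\mathbb R^d$ has volume $\omega_d$, and $S^d\subset\mathbb R^{d+1}$ is the unit sphere.

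### 2.2 Manifolds

Let $\mathcal M$ be the family of compact, connected, $d$-dimensional $C^2$ submanifolds of $\mathbb R^D$ without boundary and with reach at least $\tau$. By Federer's criterion [19, Theorem 4.18], the reach condition is equivalent to

$$\operatorname{dist}(b-a,T_aM)\le\frac{|b-a|^2}{2\tau}\qquad(a,b\in M).\tag{1}$$

Writing $\Pi_a$ for the orthogonal projection onto $T_aM$, we also have [5]

$$\|\Pi_a-\Pi_b\|\le|a-b|/\tau\qquad(a,b\in M).\tag{2}$$

Let $\mathcal P$ be the family of probability measures $P$ supported on some $M\in\mathcal M$ with density at least $f$ with respect to $\mathrm{vol}$. In particular, $\mathrm{vol}(M)\le1/f$. We always assume

$$f\tau^d\,\mathrm{vol}(S^d)<1,\tag{3}$$

so that the model contains a sphere of radius $\tau$ with room to spare.

### 2.3 Adversarial contamination

Put $m:=\lfloor\varepsilon n\rfloor$. A random sequence $Y_{1:n}$ is an *$\varepsilon$-contaminated sample* from $P$ if it differs in at most $m$ positions from an i.i.d. sample from $P$. The replaced positions and the new points may depend on $P$ and on the whole sample.

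Estimators are maps from $(\mathbb R^D)^n$ to nonempty compact sets. We use outer probabilities and expectations, so no measurability is assumed.

## 3. Manifold estimation under a reach constraint

**Problem 1.** Given $n$, $\varepsilon$ and a confidence level $1-\alpha$, find an estimator $\widehat M$ such that

$$\mathbb P\{d_H(\widehat M(Y_{1:n}),M)>\Phi\}\le\alpha$$

for every $P\in\mathcal P$ and every $\varepsilon$-contaminated sample from $P$. The goal is to make $\Phi$ as small as possible.

Let $\Phi_n$ be the infimum of the achievable values. Let $\mathcal R_n$ be the minimax value of $\mathbb E\,d_H(\widehat M,M)$. All limits are taken as $n\to\infty$, with $d,D,\tau,f$ fixed and

$$\varepsilon=\varepsilon_n\to0,\qquad \alpha=\alpha_n\in(0,1/3],\qquad \ln(1/\alpha)=o(n).\tag{4}$$

### 3.1 Relevant parameters

For an integer $0\le k\le n$, consider the Poisson rate function

$$H_k(\mu):=\mu-k-k\ln(\mu/k)\quad(\mu\ge k),\qquad H_0(\mu):=\mu .$$

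It is convex and increasing, and $H_k(k)=0$. Hence

$$H_k(a\mu)\ge aH_k(\mu)\qquad(a\ge1,\ \mu\ge k).\tag{5}$$

Define $v=v(n,k,\alpha)$ as the unique solution $v>k/n$ of

$$H_k(nv)=\ln\frac1{\alpha v}.\tag{6}$$

Informally, $v$ is the largest mass at which one of $1/v$ disjoint regions still receives at most $k$ points with probability about $\alpha$.

With $\lambda:=\ln(n/\alpha)$, equation (6) reads $H_k(nv)+\ln(nv)=\lambda$. We have $H_k(\mu)\le\mu$ always, and $H_k(\mu)\ge0.4\mu$ for $\mu\ge4k$. Therefore

$$\max\{k,\lambda/2\}\le nv\le\max\{4k,3\lambda\}.\tag{7}$$

The same equation gives $nv\sim\lambda$ when $k=o(\lambda)$, and $nv\sim k$ when $k/\lambda\to\infty$.

### 3.2 The estimator

Fix data $y_{1:n}$, an integer $t\ge m$, and numbers $R,\delta>0$.

- A manifold $M\in\mathcal M$ is **consistent** if at most $m$ of the $y_i$ lie outside it.
- It is **plausible** if it is consistent and has the following property. For every Borel set $A\subset M$ with $\operatorname{diam}A\le R/\delta$ and $\mathrm{vol}(A)\ge(1+\delta)\omega_dR^d$, more than $t$ of the $y_i$ lie in $M\cap A^{\delta R}$.

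Given $k\ge2m$, we choose

$$v=v(n,k,\alpha),\qquad R=\Big(\frac v{\omega_df}\Big)^{1/d},\qquad t=k-m,\qquad \delta=\Big(\ln\frac1v\Big)^{-1/(2d+2)}.\tag{8}$$

The estimator $\widehat M_k$ is a compact set that minimizes the largest Hausdorff distance to a plausible manifold. A minimizer exists by Blaschke's selection theorem. If no manifold is plausible, we output a consistent manifold of volume at most $1/f$. If there is none, we output any point.

### 3.3 Results and comparisons

Set

$$\rho_n:=\frac1{4\tau}\left(\frac{v(n,2m,\alpha)}{\omega_df}\right)^{2/d},\qquad K_c:=\sqrt{\frac{2c}{c+1}} .$$

Note that $K_1=1$, and $K_c<\sqrt2$ for every $c$.

**Theorem 3.1** (Proof in §5.2 and §5.3). *Assume (3) and (4).*

1. *We have*
$$1\le\liminf\frac{\Phi_n}{\rho_n}\le\limsup\frac{\Phi_n}{\rho_n}\le K_c .$$
*In particular, $\Phi_n\sim\rho_n$ when $D=d+1$.*
2. *If $m=o(\ln(n/\alpha))$, then $\Phi_n\sim\rho_n$ for every $D$.*
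3. *Both statements hold with $\mathcal R_n$ in place of $\Phi_n$, if one takes $\alpha=1/3$.*
4. *For every $D$, consider confidence sets for $M$ with coverage at least $1-\alpha$ over all $\varepsilon$-contaminated samples. The smallest possible deterministic bound on their $d_H$-diameter is asymptotic to $2\rho_n$.*

Two special cases show what the theorem says. Without contamination, in every codimension,

$$\mathcal R_n\sim\frac1{4\tau}\Big(\frac{\ln n}{\omega_dfn}\Big)^{2/d}.$$

This closes the gap between the constants in [8]. For hypersurfaces with $\varepsilon n/\ln n\to\infty$,

$$\mathcal R_n\sim\frac1{4\tau}\Big(\frac{2\varepsilon}{\omega_df}\Big)^{2/d}.$$

Equation (6) describes the transition between these regimes. The factor $2$ has a simple explanation: to hide the direction of a bump, the adversary only needs to move half of the points on it.

**Remark 1** (What is left open). If $c\ge2$ and $m$ is not $o(\ln(n/\alpha))$, we determine the constant for point estimation only within the factor $K_c$. We do not give an efficient algorithm. The uncorrupted points are assumed to lie exactly on $M$, as in the noiseless model of [11, 14].

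## 4. Smoother manifolds

Write $\beta=\ell+\gamma$, where $\ell\ge2$ is an integer and $0<\gamma\le1$. Let $\mathcal M^\beta_\Lambda$ consist of the $C^\ell$ manifolds $M\in\mathcal M$ with the following property. Whenever a piece of $M$ is the graph of a map $g$ with $\|Dg\|\le1$, over a ball of radius at most $\tau$ in a $d$-plane, $D^\ell g$ is $\gamma$-Hölder with constant $\Lambda$.

Let $\Phi_n^\beta$ be the value of Problem 1 when $M$ is restricted to $\mathcal M^\beta_\Lambda$.

**Theorem 4.1** (Proof in §5.2 and §5.3). *Assume (3) and (4), and let $\Lambda$ be a sufficiently large constant. Then*

$$\Phi_n^\beta\asymp\Big(\varepsilon+\frac{\ln(n/\alpha)}n\Big)^{\beta/d},$$

*with implied constants independent of $n,\varepsilon,\alpha$. The upper bound is attained by any member of $\mathcal M^\beta_\Lambda$ that contains the largest possible number of observations. For large $n$, this estimator is homeomorphic to $M$ with probability at least $1-\alpha$.*

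Thus the clean rate of [3] survives the replacement of $O(\ln n)$ observations, and it does not survive more.

## 5. Proofs

By rescaling, we take $\tau=1$. The letter $C$ denotes constants that depend only on the fixed parameters and may change from line to line. Put $r_0:=1/100$.

### 5.1 A deterministic master theorem

**Theorem 5.1.** *For every $\eta>0$ there is $\delta_0=\delta_0(\eta,d,D)>0$ with the following property. Take any data, any $t\ge m$, and $R,\delta\le\delta_0$. Suppose that the family $\mathcal S$ of plausible manifolds is nonempty. Then:*

1. *$\mathcal S$ has $d_H$-diameter at most $(1+\eta)R^2/2$.*
2. *Some compact set is within distance $K_c(1+\eta)R^2/4$ of every member of $\mathcal S$.*
3. *If $t\ge cm$, the factor $K_c$ in item 2 may be replaced by $1$.*

The proof needs four lemmata. The first expresses nearby manifolds in common coordinates.

**Lemma 5.2** (Chart lemma; proof in Appendix A). *Let $M\in\mathcal M$.*

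*(i) For $p\in M$ and $r\le r_0$,*
$$\omega_d(2r/3)^d\le\mathrm{vol}(M\cap B(p,r))\le Cr^d .$$

*(ii) Let $M'\in\mathcal M$ satisfy $M\subset(M')^\Delta$, where $\Delta$ is smaller than an absolute constant. Fix $p\in M$, and use coordinates $T_pM\times(T_pM)^\perp$ with origin $p$. There is a $C^2$ map $g$ on $\{|x|<r_0\}$ whose graph lies in $M'$ and contains $M'\cap B(p,r_0)$. It satisfies*

$$|g(0)|\le2\Delta,\qquad\|Dg(x)\|\le\min\{1,C(\sqrt\Delta+|x|)\},$$

$$|D^2g(x)(e,e)|\le(1+\|Dg(x)\|^2)^{3/2}\qquad(|e|=1).$$

*Writing $\nu_{M'}(p):=g(0)$, the map $p\mapsto p+\nu_{M'}(p)$ is a homeomorphism from $M$ onto $M'$. In particular, $d_H(M,M')\le2\Delta$.*

We call $g$ the *chart of $M'$ at $p$*. The next lemma shows that these charts are available for all consistent manifolds.

**Lemma 5.3** (Coarse bound). *Suppose $R$ and $\delta$ are small, $M$ is plausible, and $M'$ is consistent. Then $M\subset(M')^{40R^2}$, and hence $d_H(M,M')\le80R^2$.*

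*Proof.* For $p\in M$, the set $M\cap B(p,3R)$ has volume at least $2\omega_dR^d$ and diameter at most $6R$. By plausibility, more than $m$ observations lie on $M$ within distance $4R$ of $p$. One of them belongs to $M'$. Therefore
$$\Delta:=\max_{p\in M}\operatorname{dist}(p,M')\le4R.$$

Suppose $\Delta>0$. Let $p$ be a maximizer, let $q$ be its nearest point in $M'$, and put $e:=(p-q)/\Delta$. Then $e$ is normal to $M'$ at $q$. It is also the gradient of $\operatorname{dist}(\cdot,M')$ at $p$ [19, Theorem 4.8], so it is normal to $M$ at the maximizer $p$.

Choose $x\in M\cap M'$ with $|x-p|\le4R$. Then $|x-q|\le8R$, and (1) gives

$$\Delta=\langle e,p-x\rangle+\langle e,x-q\rangle\le8R^2+32R^2 .$$

The last assertion follows from Lemma 5.2. ∎

**Lemma 5.4** (Disagreement lemma). *Fix $J\ge2$. Consider a sequence of data sets and parameters with $R,\delta\to0$ and $t\ge(J-1)m$. For each term, let $M_0,M_1$ be plausible and let $M_2,\dots,M_J$ be consistent. Let $g_1,\dots,g_J$ be the charts of $M_1,\dots,M_J$ at some $p\in M_0$, viewed as maps from a ball in $\mathbb R^d$ to $\mathbb R^c$.*

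*Suppose that, for some sequence of normalizations $S>0$, the maps*
$$x\mapsto(g_i-g_1)(Rx)/S$$
*converge locally uniformly to maps $F_i$. Then the set*
$$U:=\{x:F_i(x)\ne0\text{ for some }i\}$$
*has volume at most $\omega_d$.*

*Proof.* Let $K$ be a compact subset of the open set $U$. There is $a>0$ such that, eventually, the values $g_1(Rx),\dots,g_J(Rx)$ are not all equal for any $x\in K^a$.

Let $A\subset M_1$ be the graph of $g_1$ over $RK$. Then $\mathrm{vol}(A)\ge R^d\mathrm{vol}(K)$, and eventually $\operatorname{diam}A\le R/\delta$. Moreover, $A^{\delta R}$ eventually lies in $B(p,r_0)$ and projects into $RK^a$.

A point of $A^{\delta R}$ belonging to all of $M_1,\dots,M_J$ would lie on all $J$ graphs, which is impossible. So every observation in $M_1\cap A^{\delta R}$ lies outside one of $M_2,\dots,M_J$. There are at most $(J-1)m\le t$ such observations.

Plausibility of $M_1$ forces $\mathrm{vol}(K)\le(1+\delta)\omega_d$. Pass to the limit and then take the supremum over $K$. ∎

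The constant $1/4$ comes from the following inequality.

**Lemma 5.5** (Extremal lemma; proof in Appendix A). *Let $W:\mathbb R^d\to\mathbb R$ be $C^1$. Assume that $u\mapsto W(x+ue)$ has a $1$-Lipschitz derivative for every $x$ and every unit vector $e$. If $\mathrm{vol}\{W\ne0\}\le\omega_d$, then $W(0)\le1/4$.*

*Proof of Theorem 5.1.* Let $J\in\{2,c+1\}$ and assume $t\ge(J-1)m$. We claim that the following holds when $\delta_0$ is small enough.

> For all $M_0,\dots,M_J\in\mathcal S$ and all $p\in M_0$, the points $\nu_{M_1}(p),\dots,\nu_{M_J}(p)$ lie in a closed ball of radius $(1+\eta)R^2/4$ in $(T_pM_0)^\perp$.

**First step: pass to a limit.** Suppose that the claim fails along a sequence with $R,\delta\to0$. Let $g_i$ be the corresponding charts. By Lemmata 5.2 and 5.3, the rescaled maps $x\mapsto R^{-2}g_i(Rx)$ have bounded values and first derivatives on every fixed ball. On such a ball, their second derivatives in unit directions have norm at most $1+o(1)$.

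By the Arzelà–Ascoli theorem, a subsequence converges in $C^1_{\rm loc}$ to maps $G_i:\mathbb R^d\to\mathbb R^c$. Each $G_i$ has a $1$-Lipschitz derivative along every line. Lemma 5.4, with $S=R^2$, shows that the $G_i$ all coincide outside a set of volume at most $\omega_d$.

**Second step: reduce to a scalar function.** The smallest ball containing $G_1(0),\dots,G_J(0)$ has radius $\rho\ge(1+\eta)/4$. Its center $z$ is a convex combination $\sum_i\lambda_iG_i(0)$ of the points on its boundary. Put

$$e_i:=\frac{G_i(0)-z}\rho,\qquad W(x):=\sum_i\lambda_i\langle G_i(x),e_i\rangle .$$

Since $\sum_i\lambda_ie_i=0$, the function $W$ vanishes wherever the $G_i$ all coincide, and $W(0)=\rho$. Since $|e_i|\le1$, it has a $1$-Lipschitz derivative along every line. Lemma 5.5 gives $\rho\le1/4$, a contradiction. This proves the claim.

**Final step: choose a center in each normal space.** Fix $M_0\in\mathcal S$. For $p\in M_0$, consider the subset
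$$\{\nu_M(p):M\in\mathcal S\}$$
of the $c$-dimensional space $(T_pM_0)^\perp$.

The claim with $J=2$ bounds its diameter by $(1+\eta)R^2/2$. Every $M\in\mathcal S$ is parametrized by $p\mapsto p+\nu_M(p)$, so item 1 follows.

Jung's theorem [7] says that a set of diameter $b$ in $\mathbb R^c$ lies in a ball of radius $K_cb/2$. Choose a center $z(p)$ for such a ball. The closure of $\{p+z(p):p\in M_0\}$ then satisfies item 2.

If $t\ge cm$, the claim applies with $J=c+1$. Thus any $c+1$ of the closed balls of radius $(1+\eta)R^2/4$ about the points $\nu_M(p)$ intersect. By Helly's theorem [7], they all have a common point. Taking this point as $z(p)$ proves item 3. ∎

### 5.2 Upper bounds

Randomness enters only through the next lemma.

**Lemma 5.6** (Counting lemma; proof in Appendix A). *Choose the parameters by (8), and suppose $v\to0$. For each $P\in\mathcal P$ there is an event, determined by the clean sample, on which the true manifold is plausible however $m$ points are replaced. Its complement has probability $o(\alpha)$, uniformly in $P$.*

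*Proof of the upper bounds in Theorem 3.1.* By (4) and (7), we have $v,R,\delta\to0$.

Take $k=2m$, so that $t=m$ and $R^2/4=\rho_n$. On the event of Lemma 5.6, the true manifold belongs to $\mathcal S$. Theorem 5.1 then gives
$$d_H(\widehat M_k,M)\le(K_c+o(1))\rho_n .$$
It also shows that $\mathcal S$ is a confidence set of diameter at most $(2+o(1))\rho_n$. This proves the upper bounds in items 1 and 4.

For item 2, take $k=(c+1)m$, so that $t=cm$. Under the hypothesis of that item,
$$v(n,k,\alpha)\sim\frac{\ln(n/\alpha)}n\sim v(n,2m,\alpha).$$
Now apply item 3 of Theorem 5.1.

For item 3, use the same estimators with $\alpha=1/3$. The event of Lemma 5.6 has probability $1-o(1)$. It therefore suffices to show that the error is $O(R^2)$ outside an event of probability $o(R^2)$, and is always $O(1)$.

If some $M'$ is plausible, then $\widehat M_k$ is within $O(R^2)$ of $M'$ by Theorem 5.1. The true manifold is consistent, so it is within $80R^2$ of $M'$ by Lemma 5.3.

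If none is plausible, then $\widehat M_k$ is a consistent manifold of volume at most $1/f$. Apply Lemma 5.6 again with confidence parameter $v^3$. By (5), we have $v(n,k,v^3)\le4v$. Hence Lemma 5.3 bounds the error by $O(R^2)$, outside an event of probability at most $v^3=o(R^2)$.

Finally, two consistent manifolds share an observation because $2m<n$. Connected manifolds in $\mathcal M$ of volume at most $1/f$ have bounded diameter, by Lemma 5.2(i). So the error is always $O(1)$. ∎

*Proof of the upper bound in Theorem 4.1.* Use (8) with $k=2m$. A manifold that contains the largest possible number of observations is consistent. By Lemma 5.6 and (7), it suffices to prove that

$$d_H(M,M')\le CR^\beta$$

whenever $M,M'\in\mathcal M^\beta_\Lambda$, $M$ is plausible, $M'$ is consistent, and $R,\delta$ are small. The homeomorphism statement follows from Lemmata 5.2 and 5.3.

Suppose the bound fails along a sequence with $R,\delta\to0$. By Lemma 5.2, there are points $p\in M$ with $\operatorname{dist}(p,M')/R^\beta\to\infty$. Let $w$ be the difference between the charts of $M'$ and $M$ at $p$, and put
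$$S:=\sup_{|x|\le R}|w(x)|.$$
Since $S\ge|w(0)|\ge\operatorname{dist}(p,M')$, we have $S/R^\beta\to\infty$.

The map $w$ differs from its Taylor polynomial of degree $\ell$ by at most $C|x|^\beta$. Thus, locally uniformly, $w(Rx)/S$ is within $o(1)$ of a polynomial of degree at most $\ell$ whose supremum norm on the unit ball tends to $1$.

A subsequence therefore converges locally uniformly to a nonzero polynomial. Its zero set has measure zero, which contradicts Lemma 5.4 with $J=2$ and $M_0=M_1=M$. ∎

### 5.3 Lower bounds

Fix a small $\eta>0$. Put $k:=2m$, $v:=v(n,k,\alpha)$ and $L:=\ln(1/(\alpha v))$. Note that $L\to\infty$.

**First step: a manifold with a flat part.** Let $Z$ be a smooth convex body in $\mathbb R^{d+1}$ whose boundary contains a flat disc. Let $M_*$ be the boundary of $Z^{\tau'}$, where $\tau'>1$.

This is a smooth hypersurface containing a flat disc $\mathbb D$. At every point it has tangent balls of radius $\tau'$ on both sides, so it satisfies (1) with $\tau'$. By (3), we can take $Z$ small and $\tau'$ close to $1$ so that $f\,\mathrm{vol}(M_*)<1$. We regard $M_*$ as a subset of $\mathbb R^D$.

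For small $\eta$, there is a probability measure $Q$ on $M_*$ whose density equals $(1+\eta)f$ on $\mathbb D$ and is at least $f$ elsewhere.

**Second step: add bumps.** Define

$$w_0(x):=\begin{cases}\frac14-\frac12|x|^2,&|x|\le\frac12,\\[2pt] \frac12(1-|x|)^2,&\frac12\le|x|\le1,\\[2pt] 0,&|x|\ge1.\end{cases}$$

This function is $C^1$, and its Hessian has norm at most $1$ almost everywhere. Mollifying and rescaling gives a smooth radial function $w$, supported in the unit ball, with $\|D^2w\|\le1$ and $w(0)\ge(1-\eta)/4$.

Define $r$ by
$$(1+\eta)f\omega_dr^d=(1-\eta)v.$$
Let $\mathbb D'$ be the disc concentric with $\mathbb D$ and of half its radius. Place $N\ge C^{-1}/v$ disjoint balls $B_j=B(z_j,r)$ in $\mathbb D'$. For $\sigma\in\{-1,1\}^N$, put

$$u_\sigma(x):=\sum_{j=1}^N\sigma_jr^2w\Big(\frac{x-z_j}r\Big).$$

Let $\Psi_\sigma$ move each $x\in\mathbb D$ by $u_\sigma(x)$ in the normal direction, and fix the rest of $M_*$. Let $M_\sigma$ and $P_\sigma$ be the images of $M_*$ and $Q$ under $\Psi_\sigma$.

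We check that $M_\sigma$ satisfies (1) with $\tau=1$ for large $n$. There are three kinds of pairs of points.

- If both lie over $\mathbb D$, use Taylor's formula and $\|D^2u_\sigma\|\le1$.
- If neither lies over $\mathbb D'$, the points and their tangent spaces are unchanged.
- In the remaining case, their distance is bounded below. For such pairs, $M_*$ satisfies (1) with a fixed margin because $\tau'>1$. Positions and tangent spaces have moved by only $o(1)$.

Also $\|\nabla u_\sigma\|_\infty\to0$, so $P_\sigma$ eventually has density at least $f$. Thus $P_\sigma\in\mathcal P$.

Let $h:=r^2w(0)$, and let $\sigma^{(j)}$ be $\sigma$ with its $j$th sign reversed. Within horizontal distance $2h$ of $z_j$, the $j$th bump has height at least $h-2h^2$ in absolute value. Measuring from the apex of the opposite bump gives

$$d_H(M_\sigma,M_{\sigma^{(j)}})\ge2h',\qquad h':=h(1-h).\tag{9}$$

**Third step: one ball receives few points.** Let $\xi_{1:n}$ be i.i.d. from $Q$. Let $E$ be the event that some $B_j$ contains at most $k$ of them. Each ball has mass $p:=(1-\eta)v$. We claim that, eventually,

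$$\pi:=\mathbb P\{\mathrm{Bin}(n,p)\le k\}\ge e^{-(1-\eta/2)L}.\tag{10}$$

If $np\le k$, then $\pi\ge1/2$, because a binomial median is at most the ceiling of the mean. This gives (10).

If $np>k$, the standard estimate for binomial coefficients [4, Lemma 4.7.1] gives

$$\pi\ge(8k+1)^{-1/2}e^{-n\,\mathrm{kl}(k/n\,\|\,p)},$$

where $\mathrm{kl}$ is the relative entropy between Bernoulli laws. By (5) and (6),

$$n\,\mathrm{kl}(k/n\,\|\,p)=n\int_{k/n}^p\frac{s-k/n}{s(1-s)}\,ds\le\frac{H_k(np)}{1-p}\le\frac{(1-\eta)L}{1-p}.$$

In this case we also have $L\ge kH_1(1/(1-\eta))$, so the prefactor is $e^{-o(L)}$. This proves (10).

Multinomial counts are negatively associated [13], so the probability that all of them exceed $k$ is at most $(1-\pi)^N$. Consequently,

$$\mathbb P(E)\ge1-\exp\big(-C^{-1}\alpha\,e^{\eta L/2}\big).$$

For large $n$, this exceeds $2\alpha$. It tends to $1$ if $\alpha=1/3$.

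**Final step: hide one sign.** The points $\Psi_\sigma(\xi_i)$ form an i.i.d. sample from $P_\sigma$. Off $E$, the adversary leaves them unchanged.

On $E$, let $j$ be the first index for which $B_j$ contains $b\le2m$ of the $\xi_i$. The adversary places the first $\lfloor b/2\rfloor$ of these points on the positive bump and the others on the negative bump, keeping their horizontal coordinates. This changes at most $m$ observations. The resulting data are identical under $\sigma$ and $\sigma^{(j)}$.

Let $\mathrm{err}_\sigma$ be the error of an arbitrary estimator under $\sigma$. On $E$, inequality (9) gives
$$\mathrm{err}_\sigma+\mathrm{err}_{\sigma^{(j)}}\ge2h'.$$
The index $j$ does not depend on $\sigma$. Averaging over $\sigma$ therefore yields

$$\max_\sigma\mathbb P\{\mathrm{err}_\sigma\ge h'\}\ge\frac{\mathbb P(E)}2>\alpha,\qquad \max_\sigma\mathbb E\,\mathrm{err}_\sigma\ge h'\,\mathbb P(E).$$

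Likewise, a confidence set of diameter less than $2h'$ must omit one manifold from each pair. Its coverage is then less than $1-\alpha$ for some $\sigma$. Finally,

$$\liminf\frac{h'}{\rho_n}\ge(1-\eta)\Big(\frac{1-\eta}{1+\eta}\Big)^{2/d}.$$

Letting $\eta\to0$ proves all the lower bounds in Theorem 3.1.

For Theorem 4.1, fix $\eta$ and replace the factor $r^2$ in $u_\sigma$ and $h$ by $r^\beta$. The functions $u_\sigma$ then have uniformly bounded $C^{\ell,\gamma}$ norms. By the inverse function theorem, the same is true of the derivatives of every graph in $M_\sigma$ with slope at most $1$. Hence $M_\sigma\in\mathcal M^\beta_\Lambda$ for a fixed large $\Lambda$. The rest of the argument is unchanged and gives $\Phi_n^\beta\ge C^{-1}v^{\beta/d}$. Now use (7). ∎

## Appendix A. Proofs of the chart, extremal and counting lemmata

*Proof of Lemma 5.2.* We first construct a general chart. Let $q\in M'$, and let $T$ be a $d$-dimensional subspace with
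$$\theta:=\|\Pi_T-\Pi_q\|\le r_0.$$
Choose an origin $p$ with $|p-q|\le r_0$, and put $V:=M'\cap B(q,5r_0)$. For $a,b\in V$, inequalities (1) and (2) give

$$|\Pi_{T^\perp}(a-b)|\le\big(\tfrac12|a-b|+\|\Pi_b-\Pi_T\|\big)|a-b|\le\tfrac12|a-b| .$$

Thus $|\Pi_T(a-b)|\ge\frac{\sqrt3}2|a-b|$. The projection of $V$ onto $T$ is injective, and it is a local diffeomorphism.

Its image is open. The image is also relatively closed in the ball of radius $4r_0$ about the projection of $q$, because preimages of points in that ball lie within $8r_0/\sqrt3<5r_0$ of $q$. Hence the image contains this ball.

We obtain a $C^2$ map $g$ on $\{|x|<r_0\}$ whose graph lies in $M'$ and contains $M'\cap B(p,r_0)$. Its Lipschitz constant is at most $1/\sqrt3$, so $|g(0)|\le2|p-q|$. At $a=(x,g(x))$, inequality (2) yields

$$\|Dg(x)\|\le2\|\Pi_a-\Pi_T\|\le C(\theta+|p-q|+|x|).$$

Apply (1) to $a$ and the graph point over $x+ue$, and let $u\to0$. This gives

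$$\operatorname{dist}\big((0,D^2g(x)(e,e)),\,T_aM'\big)\le1+|Dg(x)e|^2 .$$

The left side is at least $|D^2g(x)(e,e)|/(1+\|Dg(x)\|^2)^{1/2}$, which proves the second derivative bound.

Taking $M'=M$, $q=p$ and $T=T_pM$ proves (i).

For (ii), choose $q\in M'$ with $|p-q|\le\Delta$. If $\Delta=0$, the two tangent spaces agree. Otherwise, let $e\in T_pM$ be a unit vector. The chart of $M$ at $p$ and (1) give $a\in M$ with
$$|a-p-\sqrt\Delta\,e|\le\Delta .$$
Choose $b\in M'$ with $|a-b|\le\Delta$. Then $|b-q|\le4\sqrt\Delta$, and (1) implies

$$\sqrt\Delta\,\operatorname{dist}(e,T_qM')\le3\Delta+\tfrac12|b-q|^2\le11\Delta .$$

The tangent spaces have equal dimensions, so their projections differ by at most $11\sqrt\Delta$ in norm. The general construction applies with $T=T_pM$ and gives the stated bounds.

Now let $y\in M'$ satisfy $\operatorname{dist}(y,M)<r_0$, and let $p$ be its nearest point in $M$. Then $y-p$ is normal to $M$, so $y=p+\nu_{M'}(p)$. In particular, $\operatorname{dist}(y,M)\le2\Delta$.

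Thus $\operatorname{dist}(\cdot,M)$ omits the interval $(2\Delta,r_0)$ on the connected set $M'$, and it takes a value at most $\Delta$. It is therefore at most $2\Delta$ on all of $M'$. The nearest-point projection from $M'$ to $M$ is a continuous bijection between compact sets, with inverse $p\mapsto p+\nu_{M'}(p)$. ∎

*Proof of Lemma 5.5.* Assume $W(0)>0$. For a unit vector $e$, let $a(e)\in(0,\infty]$ be the first positive point at which $u\mapsto W(ue)$ and its derivative both vanish. Earlier zeros are isolated, so they have measure zero.

By polar coordinates, the average of $a(e)^d$ over the unit sphere is at most $\mathrm{vol}\{W\ne0\}/\omega_d\le1$. Hence there is $e$ with $a(e)^d+a(-e)^d\le2$. By convexity,
$$a(e)+a(-e)\le2.$$

The restriction of $W$ to the segment between these two points attains its maximum in the interior. Let $b\le1$ be the distance from a maximizer to the nearer endpoint. Parametrize $W$ along that subsegment by $\varphi:[0,b]\to\mathbb R$, starting at the maximizer. Then
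$$\varphi'(0)=\varphi(b)=\varphi'(b)=0,$$
and $|\varphi''|\le1$ almost everywhere. Integration by parts gives

$$W(0)\le\varphi(0)=\int_0^b\Big(u-\frac b2\Big)\varphi''(u)\,du\le\frac{b^2}4\le\frac14 .\qquad∎$$

*Proof of Lemma 5.6.* Choose a maximal $(\delta R/2)$-separated subset of $M$. Partition $M$ into its Voronoi cells, each of which has diameter at most $\delta R$.

By Lemma 5.2(i) and $\mathrm{vol}(M)\le1/f$, there are at most $C\delta^{-d}/v$ cells. Since $R/\delta\to0$, the same lemma shows that at most $C\delta^{-2d}$ cell centers lie within distance $2R/\delta$ of any given center.

Let $A$ be a set as in the definition of plausibility, and let $A'$ be the union of the cells that meet it. Then

$$A\subset A'\subset M\cap A^{\delta R},\qquad P(A')\ge(1+\delta)v .$$

The number of possible sets $A'$ is at most $C\delta^{-d}v^{-1}2^{C\delta^{-2d}}$. By the Chernoff bound, (5) and (6), a given one contains at most $k$ clean points with probability at most

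$$e^{-H_k((1+\delta)nv)}\le(\alpha v)^{1+\delta}.$$

Our choice of $\delta$ gives $v^\delta=\exp(-\delta^{-2d-1})$. A union bound therefore shows that every possible $A'$ contains more than $k$ clean points, except with probability at most

$$\alpha\,C\delta^{-d}\exp\big(C\delta^{-2d}-\delta^{-2d-1}\big)=o(\alpha).$$

After $m$ replacements, each $A'$ still contains more than $k-m=t$ observations. The true manifold is always consistent, so it is plausible. ∎
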